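# Predicative Ordinal Recursion on Arbitrary Constructive Ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbar Tabatabai, Greati and Ramanayake extended the predicative recursion of Bellantoni and Cook from numbers to any downset $\mathsf A$ of constructive ordinals. They determined the resulting class $\mathrm{PredR}_{\mathsf A}$ when $\mathsf A$ lies within the Veblen hierarchy of finite index. There it is a Grzegorczyk class or the class of primitive recursive functions.

We characterize $\mathrm{PredR}_{\mathsf A}$ for every non-empty downset, with no assumption on height, structuredness or computability. Once the class contains the doubling function, it is the closure of $\mathcal E_2$ and the *path functions* of $\mathsf A$ under composition and bounded recursion. A refinement of this description covers all other downsets. We then evaluate the class explicitly on the constructive Bachmann hierarchy. This gives a structural characterization of each extended Grzegorczyk class $\mathcal E_\rho$, $2\le\rho<\varepsilon_0$, and of the provably total functions of Peano arithmetic.

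## 1 Introduction

A definition is predicative when it does not presuppose a totality containing the object being defined. For recursive definitions, this suggests that a value still under construction should not control the length of another recursion. Following Leivant [11], Bellantoni and Cook [3, 4] turned the idea into a syntactic rule. Inputs are either *normal* or *safe*, recursion runs on normal inputs, and recursive values enter only safe positions. Over the natural numbers, this rule yields exactly the Grzegorczyk class $\mathcal E_2$.

### 1.1 Predicativism and subrecursive hierarchies

Larger classes have been reached by adding more kinds of inputs, as in Wirz [18], or a diagonalization operator, as in Caporaso, Pani and Covino [6]. Akbar Tabatabai, Greati and Ramanayake [1] instead enlarge the structure on which recursion runs. To each downset $\mathsf A$ of constructive ordinals they attach a class $\mathrm{PredR}_{\mathsf A}$ of functions over numbers.

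Their main theorem concerns the set $\Phi_\omega$ generated from $0$ by addition and the Veblen functions $\phi_k$, $k\in\mathbb N$. If $\mathsf A\subseteq\Phi_\omega$ contains an infinite ordinal, then $\mathrm{PredR}_{\mathsf A}=\mathcal E_{l(\mathsf A)+2}$ when the level $l(\mathsf A)$ is finite. Otherwise the class consists of the primitive recursive functions. They ask for a classification beyond $\Phi_\omega$, and for a characterization of $\mathcal E_\rho$ for infinite $\rho$.

A second relevant line of work compares the slow-growing and fast-growing hierarchies. Girard [10] showed that the former reaches the $\varepsilon_0$-th stage of the latter at the Bachmann–Howard ordinal. Cichon and Wainer [7] gave a proof with tree ordinals, which Wainer [17] extended to higher number classes.

### 1.2 Our contribution

A constructive ordinal is a well-founded tree. Its *path functions* count the steps, and the successor steps, along branches on which the choice made at limit nodes changes only a fixed number of times. Write $\mathrm{Path}(\mathsf A)$ for the path functions of the members of $\mathsf A$. Write $\mathcal E_2[X]$ for the closure of $\mathcal E_2\cup X$ under composition and bounded primitive recursion.

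We also define the constructive Bachmann hierarchy $\Phi_{\mathrm B}\supseteq\Phi_\omega$. Each $\xi\in\Phi_{\mathrm B}$ has a level $l(\xi)<\varepsilon_0$, which can be read off any term for $\xi$.

**Theorem (Main theorem).** *Let $\mathsf A$ be a non-empty downset of constructive ordinals.*

*(i) The functions in $\mathrm{PredR}_{\mathsf A}$ are exactly those obtained from $\mathrm{Path}(\mathsf A)$ by bounded recursion with frozen inputs (Definition 6.1).*

*(ii) $\mathrm{PredR}_{\mathsf A}=\mathcal E_2[\mathrm{Path}(\mathsf A)]$ if and only if $\mathrm{PredR}_{\mathsf A}$ contains a function $f$ with $f(x)\ge 2x$. This holds, for instance, if $\omega\in\mathsf A$.*

*(iii) If $\mathsf A\subseteq\Phi_{\mathrm B}$ contains an infinite ordinal, then $\mathrm{PredR}_{\mathsf A}=\bigcup_{\xi\in\mathsf A}\mathcal E_{2+l(\xi)}$.*

The main theorem of [1] is the case $\mathsf A\subseteq\Phi_\omega$ of (iii), and our proof does not use it. Let $\Phi_\Gamma\subseteq\Phi_{\mathrm B}$ be generated by addition and the binary Veblen function. It is the constructive counterpart of the ordinals below $\Gamma_0$.

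**Corollary (Main corollary).** *Each $\mathcal E_\rho$ with $2\le\rho<\varepsilon_0$ equals $\mathrm{PredR}_{\mathsf A}$ for a downset $\mathsf A\subseteq\Phi_{\mathrm B}$. The class $\mathrm{PredR}_{\Phi_\Gamma}$ consists of the functions elementary in the Ackermann function. The class $\mathrm{PredR}_{\Phi_{\mathrm B}}$ consists of the provably total functions of Peano arithmetic.*

Three further consequences deserve mention. First, for structured ordinals with elementary notations, of any height, the class is generated by the slow-growing functions alone, once these reach exponential growth (Corollary 6.4).

Second, the classes $\mathrm{PredR}_{\mathsf A}$ containing $\mathcal E_2$ are exactly the extensions of $\mathcal E_2$ closed under composition and bounded recursion (Corollary 6.5). The agreement between predicative and bounded recursion observed in [1] is therefore fully general.

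Third, all of these classes already occur for trees of height at most $\omega$. The conjecture of [1], that the strength of a well-founded structure depends only on its height, thus cannot hold for this recursion scheme without restrictions on the structure. A similar collapse is classical for ordinary ordinal recursion; see [9].

### Outline of the paper

Sections 2–4 treat subrecursive classes, constructive ordinals and predicative ordinal recursion. Section 5 introduces $\Phi_{\mathrm B}$. Section 6 states the main theorem precisely, derives its corollaries and explains the strategy. Sections 7 and 8 contain the two simulations that prove (i) and (ii). Section 9 proves (iii).

## 2 Preliminaries

We write $f^{(j)}$ for the $j$-th iterate of $f$, and put $x\mathbin{\dot-}y=\max(x-y,0)$ and $\mathrm{sg}(x)=\min(x,1)$. The notation $\bar y\le z$ means that every entry of $\bar y$ is at most $z$. An empty maximum is $0$.

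For a set $X$ of functions over numbers, $\mathcal E_2[X]$ is the closure of $X$, zero, successor, projections, addition and multiplication under composition and bounded primitive recursion. The class $\mathcal E_2=\mathcal E_2[\emptyset]$ consists of the linear-space computable functions [13].

Each $\mathcal E_2[X]$ is closed under definition by cases and bounded minimization. It is also closed under bounded sums, even if the members of $X$ are not monotone. Indeed, a position of the maximum of $f(0),\dots,f(y)$ is given by a recursion bounded by $y$, and the sum is at most $y+1$ times that maximum.

The letters $\rho,\sigma,\tau,\lambda$ denote set-theoretic ordinals below $\varepsilon_0$, with $\lambda$ a limit. The first infinite one is $\boldsymbol\omega$. On Cantor normal forms, put
$$(\sigma+\boldsymbol\omega^{\tau+1})[x]=\sigma+\boldsymbol\omega^\tau(x+1),\qquad(\sigma+\boldsymbol\omega^\lambda)[x]=\sigma+\boldsymbol\omega^{\lambda[x]}.$$
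The *fast-growing hierarchy* is given by
$$F_0(x)=x+1,\qquad F_{\rho+1}(x)=F_\rho^{(x+1)}(x),\qquad F_\lambda(x)=F_{\lambda[x]}(x).$$
Thus $F_1(x)=2x+1$ and $F_2(x)=2^{x+1}(x+1)-1$.

The *extended Grzegorczyk classes* are $\mathcal E_{1+\rho}=\mathcal E_2[F_\rho]$ for $\rho\ge1$. Finite indices give the usual classes, so $\mathcal E_3$ is the class of elementary functions. With this indexing, $\mathcal E_{\boldsymbol\omega}$ contains the Ackermann function. The classes increase with $\rho$, and their union is the class of provably total functions of Peano arithmetic [8].

Let $\mathrm{mc}(\rho)$ be the largest coefficient in the hereditary Cantor normal form of $\rho$, with $\mathrm{mc}(0)=0$. Then $\mathrm{mc}(\lambda[x])\le\max(\mathrm{mc}(\lambda),x+1)$.

**Lemma 2.1.**

*(i) $F_\rho$ is strictly increasing and $F_\rho(x)>x$. Hence $F_\rho^{(2x+1)}(0)\ge F_{\rho+1}(x)$.*

*(ii) If $\sigma\le\rho$ and $\mathrm{mc}(\sigma)\le x$, then $F_\sigma(x)\le F_\rho(x)$.*

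*(iii) If $1\le\sigma<\rho$, every unary function in $\mathcal E_{1+\sigma}$ is eventually smaller than $F_\rho$.*

*(iv) For $\rho\ge2$, every function in $\mathcal E_{1+\rho}$ is computable in time bounded by a fixed iterate of $F_\rho$.*

*Proof.* Parts (i), (iii) and (iv) are due to Löb and Wainer [12, 16]; see [14, §2.2] for the present conventions. Part (ii) follows by induction on $\rho$, since $\sigma<\lambda$ and $\mathrm{mc}(\sigma)\le x$ imply $\sigma<\lambda[x]$. ∎

**Lemma 2.2.** *Suppose $\mathcal K=\mathcal E_2[X]$ contains a function that is eventually at least $2^x$. Then $\mathcal K$ contains $\mathcal E_3$ and every function computable in time bounded by a member of $\mathcal K$. In particular, if $\rho\ge2$ and some member of $\mathcal K$ is eventually at least $F_\rho$, then $\mathcal E_{1+\rho}\subseteq\mathcal K$.*

*Proof.* Adding a constant makes an eventual bound valid everywhere. Bounded recursion then gives $2^x$, and hence $\mathcal E_3$. The output of a fixed machine after $t$ steps is an elementary function of $t$ and the input. The last claim follows from Lemma 2.1(iv). ∎

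## 3 Constructive Ordinals

The set $\Omega$ of *constructive ordinals*, or simply *ordinals*, is generated from $0$ by successors $\alpha+1$ and limits $\langle\alpha_i\rangle_{i\in\mathbb N}$. Any sequence may be used to form a limit. The *kind* of an ordinal is zero, successor or limit.

We write $\prec$ for the proper subtree order. A *downset* is a subset of $\Omega$ closed downwards under $\prec$. Natural numbers are identified with the *finite* ordinals $0+1+\dots+1$, and all other ordinals are *infinite*. We put $\omega=\langle i+1\rangle_i$.

Addition is defined by $\alpha+0=\alpha$, $\alpha+(\beta+1)=(\alpha+\beta)+1$ and $\alpha+\langle\beta_i\rangle=\langle\alpha+\beta_i\rangle$. It is associative with unit $0$. Writing $\alpha\cdot k$ for a sum of $k$ copies of $\alpha$, we set
$$\omega^0=1,\qquad\omega^{\gamma+1}=\langle\omega^\gamma\cdot(i+1)\rangle_i,\qquad\omega^{\langle\gamma_i\rangle}=\langle\omega^{\gamma_i}\rangle.$$

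### 3.1 Functions on constructive ordinals

The *predecessor with selector $n$* is given by $p(0,n)=0$, $p(\alpha+1,n)=\alpha$ and $p(\langle\alpha_i\rangle,n)=\alpha_n$.

We use the slow-growing function $G$, the length function $L$ of [1], and a majorant $M$. All three vanish at $0$ and increase by one at successors. At a limit $\alpha=\langle\alpha_i\rangle$,
$$G(\alpha,n)=G(\alpha_n,n),\qquad L(\alpha,n)=L(\alpha_n,n)+1,\qquad M(\alpha,n)=\max_{i\le n}M(\alpha_i,n)+1.$$
We also write $G_\alpha(n)$, $L_\alpha(n)$ and $M_\alpha(n)$. Thus $L_\alpha(n)$ is the number of applications of $p(-,n)$ needed to reach $0$, and $G_\alpha(n)$ counts those made at successors.

**Definition 3.1.** An *address of depth $d\ge0$* is a tuple of numbers $\bar u=(n_1,i_1,\dots,n_d,i_d)$. The ordinal $\alpha/\bar u$ results from $\alpha$ by applying $p(-,n_1)$ exactly $i_1$ times, then $p(-,n_2)$ exactly $i_2$ times, and so on. The *path functions* of $\alpha$ of depth $d$ are
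$$L^d_\alpha(\bar u,n)=L(\alpha/\bar u,n),\qquad G^d_\alpha(\bar u,n)=G(\alpha/\bar u,n).$$
The set of all these functions, for $\alpha\in\mathsf A$ and $d\in\mathbb N$, is $\mathrm{Path}(\mathsf A)$.

**Lemma 3.2.**

*(i) $G\le L\le M$, all three are additive in the ordinal, and $M$ is monotone in $n$.*

*(ii) $G(\omega^\gamma,n)=(n+1)^{G(\gamma,n)}$ and $M(\omega^\gamma,n)\le(n+2)^{M(\gamma,n)}$.*

*(iii) If the selectors $n_j$ of $\bar u$ are at most $n$, then $M(\alpha/\bar u,n)\le M(\alpha,n)$.*

*Proof.* Parts (i) and (ii) are direct inductions. For the bound in (ii), use $M(\omega^{\gamma+1},n)=(n+1)M(\omega^\gamma,n)+1$. Part (iii) holds because $M(p(\alpha,i),n)\le M(\alpha,n)$ for $i\le n$. ∎

Call $\alpha$ *elementary* if the kind of $p(\cdots p(\alpha,m_1)\cdots,m_r)$ is an elementary function of the code of the sequence $(m_1,\dots,m_r)$.

**Lemma 3.3.** *Let $\alpha$ be elementary. If $\mathcal K=\mathcal E_2[X]$ contains $\mathcal E_3$ and a function $B\ge M_\alpha$, then $\mathcal K$ contains all path functions of $\alpha$.*

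*Proof.* By Lemma 3.2, $L^d_\alpha(\bar u,n)$ is the least $i\le B(\max(\bar u,n))$ with $\alpha/(\bar u,n,i)=0$. The value $G^d_\alpha(\bar u,n)$ counts the smaller $i$ for which that ordinal is a successor. Both conditions are elementary. ∎

## 4 Predicative Ordinal Recursive Functions

We recall the calculus of [1] and show that it can evaluate a recursion at any address of fixed depth. From now on, $\mathsf A$ is a non-empty downset. In $f(\bar\mu,\bar n;\bar a)$, the inputs $\bar\mu$ range over $\mathsf A$, the numbers $\bar n$ are normal, and the numbers $\bar a$ are safe. All outputs are numbers.

**Definition 4.1** ([1]). The class $\mathcal C_{\mathsf A}$ contains zero and the projections onto numerical inputs. It also contains successor, predecessor and the zero-test conditional on safe inputs. It is generated from these by the following operations.

* *Predicative ordinal recursion*, with a selector $q(\bar n;)\in\mathcal C_{\mathsf A}$:
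$$\begin{aligned}f(0,\bar\nu,\bar n;\bar a)&=g(\bar\nu,\bar n;\bar a),\\ f(\mu+1,\bar\nu,\bar n;\bar a)&=h_{\mathsf{suc}}(\mu,\bar\nu,\bar n;f(\mu,\bar\nu,\bar n;\bar a),\bar a),\\ f(\langle\mu_i\rangle,\bar\nu,\bar n;\bar a)&=h_{\mathsf{lim}}(\langle\mu_i\rangle,\bar\nu,\bar n;f(\mu_{q(\bar n;)},\bar\nu,\bar n;\bar a),\bar a).\end{aligned}$$
* *Safe composition*: $f(\bar\mu,\bar n;\bar a)=h(\bar\mu,\bar s(\bar\mu,\bar n;);\bar t(\bar\mu,\bar n;\bar a))$.
* *Constant substitution* of a member of $\mathsf A$ for an ordinal input.
* *Exchange, weakening and contraction* of ordinal inputs.

The class $\mathrm{PredR}_{\mathsf A}$ consists of the functions of the form $f(\bar n;)$ in $\mathcal C_{\mathsf A}$.

One recursion with selector $n$ defines each of $G(\mu,n)$, $L(\mu,n)$ and
$$a+L(\mu,n),\qquad a\mathbin{\dot-}L(\mu,n)\qquad(a\text{ safe}).\tag{1}$$
The calculus has no composition in ordinal positions. The next lemma supplies the instance that we need.

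**Lemma 4.2 (Descent).** *Let $f(\mu,\bar n;\bar a)\in\mathcal C_{\mathsf A}$ be defined by predicative ordinal recursion on its only ordinal input. For each depth $d$, the function $(\mu,\bar u,\bar n;\bar a)\mapsto f(\mu/\bar u,\bar n;\bar a)$ is in $\mathcal C_{\mathsf A}$. In particular, $\mathrm{Path}(\mathsf A)\subseteq\mathrm{PredR}_{\mathsf A}$.*

*Proof.* We suppress $\bar n$ and $\bar a$. Call $f\in\mathcal C_{\mathsf A}$ *shiftable* if some $f^+\in\mathcal C_{\mathsf A}$ satisfies $f^+(\mu)=f(\mu+1)$ whenever $\mu+1\in\mathsf A$. A function defined by recursion is shiftable, with $f^+(\mu)=h_{\mathsf{suc}}(\mu;f(\mu))$. By induction on $d$, it suffices to show that if $f$ is shiftable, then $f'(\mu,m,i)=f(\mu/(m,i))$ is in $\mathcal C_{\mathsf A}$ and shiftable.

Put $H(0,\nu,m,i)=f(0)$, and for $\mu\ne0$ put
$$H(\mu,\nu,m,i)=\begin{cases}f(\mu)&\text{if }(i+L(\mu,m))\mathbin{\dot-}L(\nu,m)=0,\\ H(p(\mu,m),\nu,m,i)&\text{otherwise.}\end{cases}$$
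By (1), this is a predicative ordinal recursion with selector $m$. At $\mu=\mu'+1$ the step function sees only $\mu'$, so there it uses $f^+(\mu')$ and $L(\mu',m)+1$.

At $\mu=\nu/(m,j)\ne0$ we have $L(\mu,m)=L(\nu,m)-j$, so the test succeeds exactly when $j\ge i$. Hence $H(\nu,\nu,m,i)=f'(\nu,m,i)$, and contraction gives $f'\in\mathcal C_{\mathsf A}$. Finally, $f'(\mu+1,m,i)$ equals $f^+(\mu)$ if $i=0$, and $f'(\mu,m,i-1)$ otherwise. So $f'$ is shiftable. ∎

## 5 Constructive Bachmann Hierarchy

This section extends the constructive Veblen functions to Bachmann's indices [2] and defines levels. A formal symbol $\mathsf W$ plays the role of the first uncountable ordinal.

**Definition 5.1.** An *index* is a finite formal sum $a=\mathsf W^{b_1}\xi_1+\dots+\mathsf W^{b_r}\xi_r$, where $r\ge0$, the $b_j$ are indices and $\xi_j\in\Omega\setminus\{0\}$. No ordering of the summands is required. The *coefficients* of $a$ are the $\xi_j$ and the coefficients of the $b_j$. A summand with coefficient $0$ is understood to be deleted, and $\mathsf W^0\xi$ is abbreviated to $\xi$.

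A non-zero index $a=a'+\mathsf W^b\xi$ falls under one of four cases. In the last three, $\xi=\zeta+1$ and $a''=a'+\mathsf W^b\zeta$.

1. If $\xi=\langle\xi_i\rangle$, then $a$ is an *$\mathbb N$-limit*, and $a[i]=a'+\mathsf W^b\xi_i$ for $i\in\mathbb N$.
2. If $b=0$, then $a$ is a *successor*, and $a^-=a''$.
3. If $b$ is a successor, then $a$ is an *$\Omega$-limit*, and $a[\eta]=a''+\mathsf W^{b^-}\eta$ for $\eta\in\Omega$.
4. If $b$ is a limit, then $a$ is a limit of the same sort, and $a[\iota]=a''+\mathsf W^{b[\iota]}1$.

We call $a^-$ and the $a[\iota]$ the *children* of $a$. The child relation is well founded. To see this, read $\mathsf W$ as $\boldsymbol\omega_1$ and each coefficient as its rank under $\prec$. In all four cases, the children receive a smaller set-theoretic value.

**Definition 5.2.** Define $\phi_a:\Omega\to\Omega$ by recursion on $a$, with a side recursion on the argument. Put $\phi_0(\gamma)=\omega^\gamma$. For $a\ne0$, put $\phi_a(\langle\gamma_i\rangle)=\langle\phi_a(\gamma_i)\rangle$.

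If $a\neq 0$ and $\gamma$ is not a limit, let $\kappa=0$ when $\gamma=0$, and $\kappa=\phi_a(\gamma')+1$ when $\gamma=\gamma'+1$. Then $\phi_a(\gamma)=\langle\delta_i\rangle$, where
$$\begin{array}{ll}\delta_0=\kappa,\quad\delta_{i+1}=\phi_{a^-}(\delta_i)&\text{if $a$ is a successor,}\\ \delta_i=\phi_{a[i]}(\kappa)&\text{if $a$ is an $\mathbb N$-limit,}\\ \delta_0=\kappa,\quad\delta_{i+1}=\phi_{a[\delta_i]}(0)&\text{if $a$ is an $\Omega$-limit.}\end{array}$$

For $a=k\in\mathbb N$, these are exactly the functions $\phi_k$ of [1].

### 5.1 $\Phi_{\mathrm B}$ and its subclasses

A *term* is a finite, possibly empty, sum of expressions $\phi_a(s)$. Here $s$ is a term and the coefficients of $a$ are non-empty terms. Subterms include those inside coefficients. We use the same letter for a term and the ordinal it denotes.

Let $\Phi_{\mathrm B}$ be the set of ordinals denoted by terms. Allowing only indices $\mathsf W^0\xi$ gives the subset $\Phi_\Gamma$. Requiring in addition that $\xi$ be finite gives $\Phi_\omega$. The corresponding set-theoretic constructions generate the ordinals below the Bachmann–Howard ordinal, $\Gamma_0$ and $\boldsymbol\phi_{\boldsymbol\omega}(0)$, respectively. These names serve only as orientation, and no proof uses them.

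Every $\phi_a(\gamma)$ is a limit, except $\phi_0(0)=1$. So the kind of a term is visible from its last summand. A term is finite exactly when it is a sum of copies of $\phi_0(0)$.

**Lemma 5.3.** *$\Phi_{\mathrm B}$ and $\Phi_\Gamma$ are downsets of elementary ordinals.*

*Proof.* Let $t$ be a term of size $S$. The defining clauses produce a term for $p(t,n)$, and they preserve the restriction that defines $\Phi_\Gamma$. They descend along one branch of $t$, adding $O(S)$ symbols at each step. At the end they write at most $n+1$ copies of a subterm, of an index $a^-$, or of a context $a[\,\cdot\,]$. Such a context has one hole and size $O(S^2)$.

The new term therefore has size $O((n+1)S^2)$ and is computable in time polynomial in $S+n$. After $r$ steps the size is at most doubly exponential in $r$ and the largest selector. So the kind of the result is an elementary function of the sequence of selectors. ∎

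### 5.2 Levels

Given $v:\Omega\to\mathbb N$, evaluate indices as set-theoretic ordinals below $\varepsilon_0$ by
$$(\mathsf W^{b_1}\xi_1+\dots+\mathsf W^{b_r}\xi_r)^v=\boldsymbol\omega^{b_1^v}v(\xi_1)+\dots+\boldsymbol\omega^{b_r^v}v(\xi_r).$$
The value is monotone in $v$. For $m\ge1$, let $a^{[m]}$ be the value when $v$ fixes the finite ordinals and sends every infinite ordinal to $m$.

**Definition 5.4.** The *degree* of an index is $\deg(a)=\sup_m(a^{[m]}+1)$. The *level* $l(t)$ of a term is $0$ if $t$ is a sum of terms $\phi_0(k)$ with $k$ finite. Otherwise it is the maximum of $\deg(a)$ over all subterms $\phi_a(s)$ of $t$. For $\xi\in\Phi_{\mathrm B}$, let $l(\xi)$ be the least level of a term for $\xi$.

Lemma 9.6 will show that all terms for $\xi$ have the same level. Since $\deg(k)=k+1$, levels agree with those of [1] on $\Phi_\omega$.

**Example 5.5.** The terms $\phi_\omega(0)$, $\phi_{\mathsf W}(0)$ and $\phi_{\mathsf W+\omega}(0)$ have levels $\boldsymbol\omega$, $\boldsymbol\omega+1$ and $\boldsymbol\omega\cdot2$. In fact every level below $\varepsilon_0$ occurs for an infinite term. The term $\omega=\phi_0(1)$ has level $0$. Let $b$ be the hereditary normal form of $\sigma$, written with $\mathsf W$ for $\boldsymbol\omega$. Then $\phi_b(\omega)$ has level $\sigma+1$. If $\sigma$ is a limit, then $(b[\omega])^{[m+1]}=\sigma[m]$, so $\phi_{b[\omega]}(\omega)$ has level $\sigma$.

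**Lemma 5.6 (Dichotomy).** *For every index $a$, one of the following holds.*

*(i) $a^{[m]}$ is eventually constant, and $a$ is not an $\mathbb N$-limit.*

*(ii) $\lambda=\deg(a)$ is a limit, and $a^{[m+1]}\ge\lambda[m]$ for all large $m$.*

*Proof.* If $a$ is an $\mathbb N$-limit, induction through cases 1 and 4 shows that $a^{[m]}$ is strictly increasing.

Call a non-decreasing sequence $(u_m)$ *regular* if it is eventually constant, or has an unattained supremum $\lambda$ with $u_{m+1}\ge\lambda[m]$ for large $m$. It remains to prove, by induction on the expression $a$, that $(a^{[m]})$ is regular. This is clear for $a=0$. For $a=a'+\mathsf W^b\xi$, put $u_m=(a')^{[m]}$ and $t_m=(\mathsf W^b\xi)^{[m]}$.

First, $(t_m)$ is regular. If $b^{[m]}$ is eventually $\tau$, then $t_m$ is eventually constant or eventually $\boldsymbol\omega^\tau m$. If $b^{[m]}$ has unattained supremum $\lambda$, then $t_m$ has unattained supremum $\boldsymbol\omega^\lambda$, and eventually $t_{m+1}\ge\boldsymbol\omega^{\lambda[m]}$.

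Next, $(\sigma+t_m)$ is regular for any fixed $\sigma$, because $(\sigma+\lambda)[m]\le\sigma+\lambda[m]$. This settles the case in which $u_m$ is eventually constant.

Otherwise, write $\sup u_m=\sigma+\boldsymbol\omega^\tau$ in normal form. Eventually $u_m=\sigma+r_m$ with $r_m<\boldsymbol\omega^\tau$. If all $t_m<\boldsymbol\omega^\tau$, then $u_m\le u_m+t_m<\sigma+\boldsymbol\omega^\tau$, so the sum inherits regularity from $(u_m)$. If not, then eventually $u_m+t_m=\sigma+t_m$, which is regular. ∎

## 6 Main Theorem

For a general downset, the trees may be too thin to count up to an input $x$. The calculus can still shift $x$ by a smaller amount and use the result as a selector. The next definition expresses this by naming each number through its offset from an input or from zero.

**Definition 6.1 (Frozen inputs).** Fix variables $\bar x=x_1,\dots,x_k$, and put $x_0=0$ and $K=2k+2$. Write each $c\in\mathbb N$ as $c=Kq+2j+\epsilon$, with $0\le j\le k$ and $\epsilon\in\{0,1\}$. Then $c$ is a *name* of the number
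$$\mathrm{val}_{\bar x}(c)=\max\bigl(0,\;x_j+(-1)^\epsilon q\bigr).$$
In particular, $Ky$ is always a name of $y$.

The class $\mathcal B^k_{\mathsf A}$ consists of functions $e(\bar x\mid\bar y)$. Its initial functions are:

* zero, successor, projections, addition and multiplication in the variables $\bar y$;
* $P(\mathrm{val}_{\bar x}(y_1),\dots,\mathrm{val}_{\bar x}(y_r))$, for $P\in\mathrm{Path}(\mathsf A)\cup\{\mathrm{sg}\}$.

It is generated from these by composition and bounded primitive recursion in $\bar y$, with $\bar x$ carried along unchanged. Projections onto $\bar x$ are not among the initial functions.

**Theorem 6.2 (Main Theorem).** *Let $\mathsf A\subseteq\Omega$ be a non-empty downset.*

*(i) A function $f:\mathbb N^k\to\mathbb N$ is in $\mathrm{PredR}_{\mathsf A}$ if and only if $f(\bar x)=\mathrm{val}_{\bar x}(e(\bar x\mid\,))$ for some $e\in\mathcal B^k_{\mathsf A}$.*

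*(ii) $\mathrm{PredR}_{\mathsf A}=\mathcal E_2[\mathrm{Path}(\mathsf A)]$ if and only if some $f\in\mathrm{PredR}_{\mathsf A}$ satisfies $f(x)\ge2x$ for all $x$. This holds whenever $L_\alpha(n)\ge n$ for some $\alpha\in\mathsf A$ and all large $n$.*

*(iii) If $\mathsf A\subseteq\Phi_{\mathrm B}$ contains an infinite ordinal, then $\mathrm{PredR}_{\mathsf A}=\bigcup_{\xi\in\mathsf A}\mathcal E_{2+l(\xi)}$.*

We derive the consequences first.

**Corollary 6.3.** *For $\rho<\varepsilon_0$, the set $\mathsf A=\{\xi\in\Phi_{\mathrm B}:l(\xi)\le\rho\}$ is a downset with $\mathrm{PredR}_{\mathsf A}=\mathcal E_{2+\rho}$. Every downset $\mathsf A\subseteq\Phi_\Gamma$ not contained in $\Phi_\omega$ has $\mathrm{PredR}_{\mathsf A}=\mathcal E_{\boldsymbol\omega}$. Finally, $\mathrm{PredR}_{\Phi_{\mathrm B}}=\bigcup_{\rho<\varepsilon_0}\mathcal E_{2+\rho}$.*

*Proof.* The first set is a downset by Lemma 9.6. An index $\mathsf W^0\xi$ with $\xi$ infinite has degree $\boldsymbol\omega$. Now apply (iii) and Example 5.5. ∎

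Put $S_n(0)=\emptyset$, $S_n(\alpha+1)=S_n(\alpha)\cup\{\alpha\}$ and $S_n(\langle\alpha_i\rangle)=S_n(\alpha_n)$. Following [8], $\alpha$ is *structured* if $\beta_n\in S_{n+1}(\beta)$ for all $n$ and all limits $\beta=\langle\beta_i\rangle\preceq\alpha$.

**Corollary 6.4.** *Let $\mathsf A$ be a downset of structured elementary ordinals. Suppose $G_\alpha(n)\ge2^n$ for some $\alpha\in\mathsf A$ and all large $n$. Then $\mathrm{PredR}_{\mathsf A}=\mathcal E_2[\{G_\alpha:\alpha\in\mathsf A\}]$.*

*Proof.* The set $S_n(\alpha)$ has $G_\alpha(n)$ elements, and $\beta\in S_n(\alpha)$ implies $S_n(\beta)\subsetneq S_n(\alpha)$. For structured $\alpha$, induction therefore gives $S_n(\alpha)\subseteq S_{n+1}(\alpha)$. So if $\beta$ is a structured limit and $i\le n$, then $\beta_i\in S_{n+1}(\beta)$ and $G_{\beta_i}(n+1)<G_\beta(n+1)$. A second induction gives $M_\alpha(n)\le G_\alpha(n+1)$. Now use Lemmas 2.2 and 3.3 and part (ii). ∎

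**Corollary 6.5.** *A class $\mathcal K\supseteq\mathcal E_2$ has the form $\mathrm{PredR}_{\mathsf A}$ if and only if it is closed under composition and bounded primitive recursion. In that case $\mathsf A$ can be chosen to consist of finite ordinals and limits of strictly increasing sequences of finite ordinals.*

*Proof.* Necessity follows from (ii). Conversely, for unary $f\in\mathcal K$, put $f^*(n)=\sum_{i\le n}(f(i)+1)$ and $\omega_f=\langle f^*(n)\rangle_n$. Let $\mathsf A$ consist of the finite ordinals and all $\omega_f$.

If all $i_j$ in $\bar u$ vanish, then $\omega_f/\bar u=\omega_f$. Otherwise $\omega_f/\bar u=f^*(n_j)\mathbin{\dot-}(i_1+\dots+i_d-1)$, where $j$ is least with $i_j\ne0$. Hence $\mathrm{Path}(\mathsf A)\subseteq\mathcal K$. On the other hand, $G_{\omega_f}=f^*$, from which $f$ is recovered by subtraction. Pairing handles the other arities. So $\mathcal E_2[\mathrm{Path}(\mathsf A)]=\mathcal K$, and (ii) applies because $f^*(n)>n$. ∎

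**Remark 6.6.** The general statement cannot be simplified in either of two natural ways.

First, an infinite ordinal does not guarantee the condition in (ii). Let $\mathsf A$ be generated by $\langle\lfloor\log_2(n+1)\rfloor\rangle_n$. By induction, each member of $\mathcal B^1_{\mathsf A}$ is bounded by a polynomial in $\bar y$ and $\log_2(x+2)$. By (i), $2x\notin\mathrm{PredR}_{\mathsf A}$.

Second, no fixed depth $d$ suffices. In particular, the functions $G_\alpha$ and $L_\alpha$ do not generate the class in general. Take a non-computable $g:\mathbb N\to\{0,1\}$. Let $\alpha$ consist of $d+2$ nested limits. At position $(m_1,\dots,m_{d+2})$, place $g(m_1)$ if all consecutive $m_j$ differ, and $0$ otherwise. Let $\mathsf A$ be generated by $\alpha$ and $\omega$.

Each proper subtree of $\alpha$ depends on at most one value of $g$. A branch of $\alpha$ whose selectors form at most $d+1$ constant blocks meets no value of $g$. So all path functions of depth at most $d$ are computable. However, $G_\alpha^{d+1}(m,1,m+1,1,\dots,m+d,1,m+d+1)=g(m)$.

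The strategy for Theorem 6.2 is as follows. To simulate bounded recursion, we turn path lengths into bounds for loops with a normal counter. For the converse, we represent each ordinal in a computation by an address of fixed depth, which removes the need for a notation system. Parts (i) and (ii) then reduce (iii) to two growth estimates: an upper bound for $M_\xi$ and a matching lower bound for $G_\xi$.

## 7 Simulation of Bounded Recursion

We prove the right-to-left direction of Theorem 6.2(i). As in Bellantoni and Cook [3, 4], a sufficiently large normal quantity lets us process bounded safe values. Here that quantity has to come from the trees.

**Definition 7.1.** A function $T(\bar n)\in\mathrm{PredR}_{\mathsf A}$ is a *clock* if, for every $h(i,\bar m;b,\bar a)\in\mathcal C_{\mathsf A}$ without ordinal inputs, the final value of $b$ in
$$\textbf{for }i<\min(y,T(\bar n))\textbf{ do }b:=h(i,\bar m;b,\bar a)$$
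is in $\mathcal C_{\mathsf A}$ as a function of $(y,\bar n,\bar m;b,\bar a)$. The counter $i$ increases from $0$.

Members of $\mathrm{PredR}_{\mathsf A}$ can be substituted for $y$, $\bar n$ and $\bar m$. Thus the body may depend on $y$ and $\bar n$, and we may take $y=T(\bar n)$. Also, substituting members of $\mathrm{PredR}_{\mathsf A}$ into a clock gives a clock. With successor or predecessor as the body, we obtain
$$b+\min(y,T(\bar n)),\qquad b\mathbin{\dot-}\min(y,T(\bar n))\qquad(b\text{ safe}).\tag{2}$$

**Lemma 7.2.** *Constants and the functions $L_\alpha^d$, for $\alpha\in\mathsf A$, are clocks. If $S(\bar n)$, $T(\bar n)$ and $U(i,\bar n)$ are clocks, then so are $S+T$, $\sum_{i<S(\bar n)}U(i,\bar n)$ and $S\cdot T$.*

*Proof.* The constants $0$ and $1$ need only the conditional. Other constants follow from closure under sums.

Given $h$, define $J(\mu,n,y,\bar m;b,\bar a)$ as follows, displaying only its ordinal input. Put $J(0)=b$. For $\mu\ne0$ and $\ell=L(\mu,n)$, put
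$$J(\mu)=\begin{cases}h(\ell-1,\bar m;J(p(\mu,n)),\bar a)&\text{if }(y+1)\mathbin{\dot-}\ell\ne0,\\ J(p(\mu,n))&\text{otherwise.}\end{cases}$$
The test is available by (1). The number $\ell-1$ depends on no safe input, so it may occupy a normal position. Hence this is a predicative ordinal recursion. It runs the loop for $i<\min(y,L(\mu,n))$. By Lemma 4.2 and constant substitution, $L^d_\alpha$ is a clock.

For $S+T$, first run the body for $i<\min(y,S)$. Then run it with counter value $j+S$, for $j<\min(y\mathbin{\dot-}S,T)$. Both $j+S$ and $y\mathbin{\dot-}S$ are in $\mathrm{PredR}_{\mathsf A}$ by (2).

For the bounded sum, put $\Sigma_i=\sum_{j<\min(i,S)}U(j,\bar n)$. A loop with clock $S$, whose body is (2) for $U$, computes $b+\Sigma_i$ or $b\mathbin{\dot-}\Sigma_i$. The required loop is then
$$\textbf{for }i<S\textbf{ do for }j<\min(y\mathbin{\dot-}\Sigma_i,U(i,\bar n))\textbf{ do }b:=h(j+\Sigma_i,\bar m;b,\bar a).$$
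Products are a special case of bounded sums. ∎

**Lemma 7.3.** *For every $e(\bar x\mid\bar y)\in\mathcal B^k_{\mathsf A}$ and every clock $T(\bar x)$, there are $e'\in\mathrm{PredR}_{\mathsf A}$ and a clock $T'(\bar x)$ such that*
$$e'(\bar x,\bar y)=e(\bar x\mid\bar y)\le T'(\bar x)\qquad\text{whenever }\bar y\le T(\bar x).$$
*If $\bar y$ is empty, then $\mathrm{val}_{\bar x}(e(\bar x\mid\,))\in\mathrm{PredR}_{\mathsf A}$.*

*Proof.* Call $e$ *simulable* if it has the first property for every clock. Zero, successor and projections are simulable. So are addition and multiplication, using (2) and one further loop, with bounds $2T$ and $T^2$. For a composition, apply the hypothesis for the outer function to the sum of the clocks that bound the inner functions.

Now let $e$ be defined by recursion from simulable $g$ and $h$, with simulable bound $u$. Choose a clock $U\ge T$ that bounds $u$ on arguments at most $T$. Choose $g'$ and $h'$ correct on arguments at most $U$. To move the last input of $h'$ into a safe position, let $h''(i,\bar x,\bar y;b)$ be the final value of $r$ in
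$$r:=0;\quad\textbf{for }j<U(\bar x)+1\textbf{ do if }(b+1)\mathbin{\dot-}j\ne0\textbf{ then }r:=h'(\bar x,i,\bar y,j).$$
By (2), $h''\in\mathcal C_{\mathsf A}$. Its value is $h'(\bar x,i,\bar y,\min(b,U(\bar x)))$.

Define $e'(\bar x,z,\bar y)$ by starting from $b=g'(\bar x,\bar y)$ and running $b:=h''(i,\bar x,\bar y;b)$ for $i<\min(z,T(\bar x))$. If $z,\bar y\le T(\bar x)$, all values of the original recursion are at most $U(\bar x)$. So $e'$ is correct there, and we take $T'=U$.

It follows that all $\mathcal E_2$-functions of $\bar y$ are simulable. This includes the components $q,j,\epsilon$ of a name. By (2) and a finite case distinction, for each clock $T$ there is thus $V\in\mathrm{PredR}_{\mathsf A}$ with
$$V(\bar x,c)=\mathrm{val}_{\bar x}(c)\qquad\text{whenever }c\le T(\bar x).\tag{3}$$

For the remaining initial functions, take $e'=P(V(\bar x,y_1),\dots,V(\bar x,y_r))$. This is in $\mathrm{PredR}_{\mathsf A}$ by Lemma 4.2, or by the conditional when $P=\mathrm{sg}$. In the latter case take $T'=1$. If $P$ is $L^d_\alpha$ or $G^d_\alpha$, take
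$$T'(\bar x)=\sum_{\bar y\le T(\bar x)}L^d_\alpha(V(\bar x,y_1),\dots,V(\bar x,y_r)),$$
which is a clock by Lemma 7.2.

Finally, if $\bar y$ is empty, then $e\in\mathrm{PredR}_{\mathsf A}$ and $e$ is bounded by a clock. Apply (3) to that clock. ∎

## 8 Simulation of $\mathrm{PredR}_{\mathsf A}$

For the converse direction, we unroll ordinal recursions along predecessor sequences, as in [1]. We prove the bounding lemma of Bellantoni and Cook [4] at the same time, for names in place of values.

Fix $k$, suppress $\bar x$, and write $\widehat c$ for $\mathrm{val}_{\bar x}(c)$. On tuples the hat acts entrywise.

**Lemma 8.1.** *Let $f(\mu_1,\dots,\mu_r,\bar n;\bar a)\in\mathcal C_{\mathsf A}$. Fix $\alpha_1,\dots,\alpha_r\in\mathsf A$ and depths $d_1,\dots,d_r$. Let $\bar u=\bar u_1,\dots,\bar u_r$, where $\bar u_j$ has length $2d_j$. There are $e_f,B_f\in\mathcal B^k_{\mathsf A}$ such that $e_f(\bar u,\bar n,\bar a)$ is always a name of*
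$$f(\alpha_1/\widehat{\bar u}_1,\dots,\alpha_r/\widehat{\bar u}_r,\widehat{\bar n};\widehat{\bar a}),$$
*and $e_f(\bar u,\bar n,\bar a)\le B_f(\bar u,\bar n)+\max\bar a$.*

*Proof.* We use induction on the construction of $f$, for all choices of ordinals and depths simultaneously.

*Initial functions.* Zero and projections are immediate. The conditional uses $\mathrm{sg}(\widehat a)$ to choose between two names. For successor and predecessor, first test whether $\widehat a=0$. If so, return $K$ or $0$, respectively. Otherwise $\widehat a=x_j+z$, where $j$ and the integer $z$ are read off $a$. Return the name with the same $j$ and offset $z+1$ or $z-1$. The result is at most $a+K+1$.

*Safe composition.* Put
$$e_f=e_h(\bar u,\bar e_s(\bar u,\bar n),\bar e_t(\bar u,\bar n,\bar a)),\qquad B_f=B_h(\bar u,\bar e_s(\bar u,\bar n))+\sum_jB_{t_j}(\bar u,\bar n).$$

*Constant substitution and structural rules.* To substitute $\alpha$, use the induction hypothesis with $\alpha$ and depth $0$ in that position. The structural rules permute, ignore or repeat an ordinal together with its address.

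*Predicative ordinal recursion.* Put $c=e_q(\bar n)$, $\mu=\alpha_1/\widehat{\bar u}_1$ and $\ell=L(\mu,\widehat c)$. The recursion visits the ordinals $\mu^j=\mu/(\widehat c,j)$ for $j\le\ell$. The tuple $\bar w_j=(\bar u_1,c,Kj)$ names an address of $\mu^j$ in $\alpha_1$, of depth $d_1+1$.

The number $\ell$ is given by a function in $\mathcal B^k_{\mathsf A}$. So is the kind of $\mu^j$ for $j<\ell$, because $\mu^j$ is a successor exactly when $G(\mu^j,\widehat c)>G(\mu^{j+1},\widehat c)$.

Apply the induction hypothesis to $h_{\mathsf{suc}}$ and $h_{\mathsf{lim}}$ with first depth $d_1+1$. Abbreviate $\bar u_2,\dots,\bar u_r,\bar n$ by $\bar z$. Put $E(0)=e_g(\bar z,\bar a)$, and $E(i+1)=E(i)$ for $i\ge\ell$. For $i<\ell$ and $j=\ell-i-1$, put
$$E(i+1)=\begin{cases}e_{h_{\mathsf{suc}}}(\bar w_{j+1},\bar z,E(i),\bar a)&\text{if $\mu^j$ is a successor,}\\ e_{h_{\mathsf{lim}}}(\bar w_j,\bar z,E(i),\bar a)&\text{if $\mu^j$ is a limit.}\end{cases}$$
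By induction on $i\le\ell$, $E(i)$ names the value of $f$ at $\mu^{\ell-i}$. Each step raises $\max(E(i),\bar a)$ by at most the bound of the step function used. Hence $E(i)\le B_f+\max\bar a$ for all $i$, where
$$B_f=B_g(\bar z)+\sum_{j<\ell}\bigl(B_{h_{\mathsf{suc}}}(\bar w_{j+1},\bar z)+B_{h_{\mathsf{lim}}}(\bar w_j,\bar z)\bigr).$$
The class $\mathcal B^k_{\mathsf A}$ is closed under bounded sums, by the argument of Section 2. So $E$ is defined by bounded recursion in $\mathcal B^k_{\mathsf A}$, and we take $e_f=E(\ell)$. ∎

*Proof of Theorem 6.2(i).* One direction is Lemma 7.3. For the other, apply Lemma 8.1 to $f$ and substitute the constant names $2,4,\dots,2k$ of $x_1,\dots,x_k$. ∎

*Proof of Theorem 6.2(ii).* The function $\mathrm{val}$ is in $\mathcal E_2$, so (i) always gives $\mathrm{PredR}_{\mathsf A}\subseteq\mathcal E_2[\mathrm{Path}(\mathsf A)]$. If equality holds, then $2x\in\mathrm{PredR}_{\mathsf A}$.

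Conversely, let $f\in\mathrm{PredR}_{\mathsf A}$ satisfy $f(x)\ge2x$, and take $e$ as in (i). Then $2x\le\mathrm{val}_x(e(x\mid\,))\le x+e(x\mid\,)$. By Lemma 7.3, there is a clock $T$ with $T(x)\ge e(x\mid\,)\ge x$.

Let $g\in\mathcal E_2[\mathrm{Path}(\mathsf A)]$ be $k$-ary. Since $Ky$ names $y$, the function $(\bar x\mid\bar y)\mapsto g(\bar y)$ belongs to $\mathcal B^k_{\mathsf A}$. Apply Lemma 7.3 to it, with the clock $\sum_jT(x_j)$. The resulting $g'\in\mathrm{PredR}_{\mathsf A}$ satisfies $g(\bar x)=g'(\bar x,\bar x)$.

Finally, suppose $L_\alpha(n)\ge n$ for large $n$. By (1), we may take $f(x)=x+L_\alpha(x)+c$ for a suitable constant $c$. ∎

## 9 Growth in the Bachmann Hierarchy

It remains to prove Theorem 6.2(iii). The idea of collapsing $\mathsf W$ to $\boldsymbol\omega$ comes from Girard [10] and Cichon and Wainer [7]. The use of norms follows Buchholz, Cichon and Weiermann [5]. We need estimates that match at every level and hold for terms not in normal form, so we prove them directly.

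### 9.1 The upper bound

Fix $n$, and put $c=3n+4$ and $|\gamma|=M(\gamma,n)$. Let $a^M$ be the value of the index $a$ under $v=|\cdot|$. For $a=\sum_j\mathsf W^{b_j}\xi_j$, define
$$N(a)=\max\Bigl(\sum_j|\xi_j|,\ \max_jN(b_j)\Bigr).$$
Clearly $\mathrm{mc}(a^M)\le N(a)$. Induction through the cases of Definition 5.1 gives two further facts.

* If $b=a^-$, or if $a$ is an $\mathbb N$-limit and $b=a[i]$ with $i\le n$, then $b^M<a^M$ and $N(b)\le N(a)$.
* If $a$ is an $\Omega$-limit, then $a[\eta]^M<a^M$ and $N(a[\eta])\le N(a)+|\eta|$.

Indeed, cases 1 and 2 lower the value of the last coefficient. Case 3 replaces one copy of $\boldsymbol\omega^{\tau+1}$ by $|\eta|$ copies of $\boldsymbol\omega^\tau$. Case 4 lowers the exponent of one copy of the last power and preserves $\sum_j|\xi_j|$.

**Lemma 9.1.** *Let $z\ge\max(c,N(a))$ and $\gamma\in\Omega$.*

*(i) $|\phi_a(\gamma)|\le F_{1+a^M}^{(c(|\gamma|+1))}(z)$.*

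*(ii) If also $z\ge|\gamma|$ and $a^M<\rho$, then $|\phi_a(\gamma)|\le F_{1+\rho}^{(2)}(z)$.*

*Proof.* For a given $a$, part (i) implies (ii). Put $y=z(z+1)$. Then $\mathrm{mc}(1+a^M+1)\le z+2\le y$ and $y\le F_2(z)\le F_{1+\rho}(z)$. By Lemma 2.1,
$$|\phi_a(\gamma)|\le F_{1+a^M}^{(y)}(z)\le F_{1+a^M+1}(y)\le F_{1+\rho}(y)\le F_{1+\rho}^{(2)}(z).$$

We prove (i) by induction along the child relation, with a side induction on $\gamma$. Write $F=F_{1+a^M}$. For $a=0$, use Lemma 3.2(ii) and $F_1^{(j)}(z)\ge2^j$. Let $a\ne0$. If $\gamma$ is a limit, the side hypothesis gives $|\phi_a(\gamma)|\le F^{(c|\gamma|)}(z)+1$, which suffices.

Otherwise, take $\kappa$ and $\delta_i$ from Definition 5.2, and put $z_0=F^{(c|\gamma|+1)}(z)$. Then $z_0\ge\max(z,|\kappa|)$ by the side hypothesis. We apply (ii) to children of $a$, with $\rho=a^M$.

If $a$ is an $\mathbb N$-limit, we get $|\delta_i|\le F^{(2)}(z_0)$ for $i\le n$. In the other two cases, suppose $y\ge\max(z,|\delta_i|)$. The child $b$ that defines $\delta_{i+1}$ has $N(b)\le2y$, so
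$$|\delta_{i+1}|\le F^{(2)}(2y)\le F^{(3)}(y).$$
In all cases, $|\delta_i|\le F^{(3n+2)}(z_0)$ for $i\le n$. Therefore
$$|\phi_a(\gamma)|\le F^{(3n+3)}(z_0)=F^{(c(|\gamma|+1))}(z).\qquad∎$$

**Corollary 9.2.** *For every term $t$, the function $M_t$ is bounded by a member of $\mathcal E_{2+l(t)}$.*

*Proof.* If $l(t)=0$, Lemma 3.2 gives a polynomial bound. Otherwise, we bound all subterms of $t$ within $\mathcal E_{2+l(t)}$ by induction. Sums are handled by additivity.

For a subterm $\phi_a(s)$ and any $n$, we have $a^M\le a^{[m]}$ for some $m$. Hence $a^M<\deg(a)\le l(t)$. Let $z(n)$ be $3n+4$ plus the bounds for $s$ and for all occurrences of coefficients in $a$. Lemma 9.1(ii) gives the bound $F^{(2)}_{1+l(t)}(z(n))$. ∎

### 9.2 The lower bound

Now fix $n\ge7$. Write $G(\gamma)=G(\gamma,n)$, and let $a^G$ be the value of $a$ under $v=G$. The clause for $\Omega$-limits resets the argument to $0$, so the size of $\delta_i$ survives only inside the index. We track it by the *weight*
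$$w(0)=0,\qquad w(a'+\mathsf W^b\xi)=w(a')+(1+w(b))\,G(\xi).$$
Clearly $\mathrm{mc}(a^G)\le w(a)$. The following facts also hold.

* If $a$ is a successor, then $a^G=(a^-)^G+1$ and $w(a)=w(a^-)+1$.
* If $a$ is an $\mathbb N$-limit, then $a[n]^G=a^G$ and $w(a[n])=w(a)$.
* If $a$ is an $\Omega$-limit, then $a^G$ is a limit and $w(a)\ge2$. For $G(\eta)\ge1$,
$$a[\eta]^G\ge a^G[G(\eta)-1],\qquad w(a[\eta])\ge w(a)+G(\eta)-2.\tag{4}$$

The first two follow directly from the definitions. For (4), write $a^G=\sigma+\boldsymbol\omega^{b^G}$ with $\sigma=(a'')^G$. Passing to normal form can only lower $\sigma$, so $a^G[x]\le\sigma+(\boldsymbol\omega^{b^G})[x]$. This gives the first inequality, directly in case 3 and by induction in case 4. For the second, case 3 replaces a contribution of $2+w(b^-)$ by $(1+w(b^-))G(\eta)\ge G(\eta)+w(b^-)$. In case 4, $w(a[\eta])-w(a)=w(b[\eta])-w(b)$.

**Lemma 9.3.** *Let $F=F_{1+a^G}$, $w=w(a)$ and $\gamma\in\Omega$.*

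*(i) $G(\phi_a(\gamma))\ge F^{(2G(\gamma)+1)}(w)$. In particular, $G(\phi_a(\gamma))\ge w+2G(\gamma)+1$.*

*(ii) If $a$ is a successor or an $\Omega$-limit, then $G(\phi_a(\gamma))\ge F^{(n-3)}(w)$.*

*Proof.* We use the same double induction as before. For $a=0$ and $y=G(\gamma)$, we have $(n+1)^y\ge8^y\ge2^{2y+1}-1=F_1^{(2y+1)}(0)$.

Let $a\ne0$. If $\gamma=\langle\gamma_i\rangle$, replacing $\gamma$ by $\gamma_n$ changes neither side of either inequality. Otherwise, put $g=G(\kappa)$ and $g_i=G(\delta_i)$, so that $G(\phi_a(\gamma))=g_n$. If $\gamma$ is a successor, the side hypothesis gives
$$g\ge F^{(2G(\gamma)-1)}(w).\tag{5}$$
In particular $g\ge G(\gamma)$, and this also holds for $\gamma=0$. If $a$ is an $\mathbb N$-limit, the hypothesis for $a[n]$ gives $g_n\ge F^{(2g+1)}(w)$, proving (i).

In the remaining two cases, $g_0=g$, and we show that
$$g_n\ge F^{(n-3)}(\max(w,g)).\tag{6}$$
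This implies (ii). Since $n-3\ge2$, it also implies (i), using (5) when $\gamma\ne0$.

Suppose $a$ is a successor. The hypothesis for $a^-$ gives $g_1\ge w+2g$. With Lemma 2.1(i), it also gives
$$g_{i+1}\ge F_{1+(a^-)^G}^{(2g_i+1)}(0)\ge F(g_i).$$
These two inequalities yield (6).

Suppose $a$ is an $\Omega$-limit, and put $\lambda=a^G$, so that $F=F_\lambda$. The hypothesis for $a[\delta_i]$ gives
$$g_{i+1}\ge F_{1+a[\delta_i]^G}\bigl(w(a[\delta_i])\bigr)>w(a[\delta_i]).$$
Thus $g_{i+1}\ge1$, and by (4), $g_{i+1}\ge g_i+w-1$ whenever $g_i\ge1$. Hence $g_1\ge\max(1,g)$ and $g_3\ge g_1+2(w-1)>\max(w,g)$.

For $i\ge3$, we therefore have $w(a[\delta_i])\ge g_i$ and $\mathrm{mc}(\lambda[g_i-1])\le\max(w,g_i)=g_i$. By (4) and Lemma 2.1,
$$g_{i+1}\ge F_{1+a[\delta_i]^G}(g_i)\ge F_{\lambda[g_i-1]}(g_i)>F(g_i-1).$$
So $g_n-1\ge F^{(n-3)}(g_3-1)$, which yields (6). ∎

**Lemma 9.4.** *Let $n\ge7$. If $s$ is a subterm of $t$, then $G_s(n)\le G_t(n)$. If $t$ is infinite, then $G_t(n)\ge n$. If $a$ is an index occurring in a term, then $w(a)\ge G_\xi(n)$ for each coefficient $\xi$ of $a$.*

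*Proof.* By Lemma 9.3(i), $G$ is positive on non-empty terms. The last claim follows from this and the definition of $w$. The first then follows from additivity and Lemma 9.3(i).

An infinite term has a minimal infinite subterm $\phi_a(s)$. In it, $s$ and all coefficients of $a$ are finite, so $a$ is not an $\mathbb N$-limit. If $a=0$, then $s\ne0$ and $G(\phi_a(s))\ge n+1$. Otherwise, Lemma 9.3(ii) gives $G(\phi_a(s))\ge F_1^{(n-3)}(1)\ge n$. ∎

**Corollary 9.5.** *If $t$ has level $l\ge1$, then $G_t(2x+7)\ge F_{1+l}(x)$ for all large $x$.*

*Proof.* Put $n=2x+7$. If $l=1$, every subterm $\phi_a(s)$ of $t$ has $a=0$, and $t$ has a summand $\phi_0(s)$ with $s$ infinite. Then $G_t(n)\ge(n+1)^n\ge F_2(x)$.

Let $l\ge2$, and choose a subterm $\phi_a(s)$ with $\deg(a)=l$. Then $a\ne0$. By Lemma 9.4, $G_t(n)\ge G(\phi_a(s))$, and $a^{[n]}\le a^G\le a^{[m]}$ for some $m$. Consider the two cases of Lemma 5.6.

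In the first case, $l=\rho+1$, where $a^G=\rho$ for all large $n$. Moreover, $a$ is a successor or an $\Omega$-limit. Lemmas 9.3(ii) and 2.1(i) give
$$G_t(n)\ge F_{1+\rho}^{(2x+4)}(0)\ge F_{1+l}(x).$$

In the second case, $l$ is a limit, so $1+l=l$. The index $a$ has an infinite coefficient, so $w(a)\ge n$. For large $x$, we have $a^G\ge a^{[x+1]}\ge l[x]$ and $\mathrm{mc}(l[x])\le n$. Lemmas 9.3(i) and 2.1(ii) give
$$G_t(n)\ge F_{1+a^G}(n)\ge F_{l[x]}(n)\ge F_l(x).\qquad∎$$

### 9.3 Proof of the classification

**Lemma 9.6.** *If the terms $s$ and $t$ denote ordinals $\beta\preceq\xi$, then $l(s)\le l(t)$. In particular, all terms for the same ordinal have the same level.*

*Proof.* By Lemma 3.2, $G_\beta(n)\le M_\xi(n)$ for large $n$. Suppose $l(s)>l(t)$. Then Corollaries 9.2 and 9.5 show that $F_{1+l(s)}$ is eventually bounded by a member of $\mathcal E_{2+l(t)}$. This contradicts Lemma 2.1(iii). ∎

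*Proof of Theorem 6.2(iii).* By Lemma 9.4 and part (ii), $\mathrm{PredR}_{\mathsf A}=\mathcal E_2[\mathrm{Path}(\mathsf A)]$. This class contains $\mathcal E_2$. By Corollary 9.5 and Lemma 2.2, it also contains $\mathcal E_{2+l(\xi)}$ for every $\xi\in\mathsf A$ of positive level.

For the converse, it suffices to show that the path functions of $\xi$ lie in $\mathcal E_{2+l(\xi)}$, since these classes form a chain. If $l(\xi)\ge1$, this follows from Lemmas 3.3 and 5.3 and Corollary 9.2.

If $l(\xi)=0$, write $\xi=\omega^{k_1}+\dots+\omega^{k_r}$ and $k=\max_jk_j$. Every $\xi/\bar u$ has the form
$$\omega^{k_1}+\dots+\omega^{k_j}+\omega^{k-1}\cdot c_{k-1}+\dots+\omega^0\cdot c_0,\qquad 0\le j\le r.$$
A predecessor step with selector $m$ removes the last power $\omega^e$. If $e>0$, it also changes $c_{e-1}$ from $0$ to $m+1$. So no $c_e$ exceeds the largest selector plus one. The number of steps is polynomially bounded by Lemma 3.2. Storing $j$, the $c_e$ and the step counters in binary, we can compute each path function in linear space. Hence it lies in $\mathcal E_2$. ∎

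## 10 Conclusion and Future Work

Predicative ordinal recursion on any non-empty downset is a form of bounded recursion over its path functions. On the constructive Bachmann hierarchy, this description gives an explicit classification that includes every extended Grzegorczyk class from $\mathcal E_2$ up to, but not including, stage $\varepsilon_0$.

Two questions remain. First, parts (i) and (ii) of the main theorem apply to stronger notation systems as well, but we have computed levels only on $\Phi_{\mathrm B}$. For structured elementary systems, Corollary 6.4 reduces this computation to estimating slow-growing functions, as studied in [15, 17]. Second, Corollary 6.5 shows that height alone does not determine the class. It would be useful to find natural conditions on well-founded structures under which it does.
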